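\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Uad}{U_{\mathrm{ad}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Short Proof of Peng's Maximum Principle for Stochastic Delay Differential Equations of Mean-Field Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the maximum principle of Guatteri, Masiero and Wessels for mean-field stochastic delay equations with controlled noise and non-convex control domain. The hypotheses and the conclusion are unchanged. We place a spike variation on each cell of a partition of the time interval, one cell at a time, and add the resulting inequalities. A Bessel-type inequality, which follows from Gr\"onwall's lemma, controls the means of all the state perturbations together. Combined with an exact formula for the cost increment, it replaces the variational equations, the auxiliary family of operator-valued backward equations and the tensor product equation of the original proof.
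\end{abstract}

\noindent{\small\textit{Mathematics Subject Classification (2020) ---} 49N80, 49K45, 93C23, 93E20.\\
\textit{Keywords and phrases ---} Stochastic maximum principle, mean-field control, delay, spike variation.}

\section{Introduction}

This paper concerns the optimal control of a stochastic delay differential equation (SDDE) whose coefficients also involve the mean of the solution. Given a horizon $T>0$ and a delay $d>0$, write $\mathbf x(t)=(x(t+\theta))_{\theta\in[-d,0]}$ for the segment of an $\R^n$-valued path $x$. The problem is to minimize
\begin{equation}\label{cost}
J(u(\cdot))=\E\Big[\int_0^T\tilde l\big(t,X(t),\E[X(t)],u(t)\big)\dd t+\tilde m\big(X(T),\E[X(T)]\big)\Big],\qquad X(t)=(x(t),\mathbf x(t)),
\end{equation}
where $x$ solves
\begin{equation}\label{sdde}
\begin{cases}
\dd x(t)=\tilde b\big(t,X(t),\E[X(t)],u(t)\big)\dd t+\tilde\sigma\big(t,X(t),\E[X(t)],u(t)\big)\dd W(t),\\
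X(0)=(x_0,\mathbf x_0)\in\R^n\times L^2([-d,0];\R^n).
\end{cases}
\end{equation}
The noise $W$ is a $w$-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$, with augmented natural filtration $(\mathcal F_t)$. A control is admissible if it is progressively measurable and square-integrable and takes values in $\Uad$, an arbitrary subset of a separable Banach space $U$.

Guatteri, Masiero and Wessels \cite[Theorem 5.1]{GMW} proved that optimal controls for this problem satisfy a maximum principle of the type introduced by Peng \cite{Peng}. Our aim is a simpler proof of their theorem. Recall that Peng's method changes the control on one interval of length $\varepsilon$. When the noise is controlled, this moves the state by an amount of order $\sqrt\varepsilon$. The displacement is approximated by the solutions of two variational equations, which are then eliminated from the cost by two adjoint equations.

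For mean-field equations without delay, a first order condition was obtained in \cite{AD}, and Peng's condition in \cite{BDL,BLM}. The latter papers discovered that taking expectations makes the first variation smaller than its $L^2$ norm suggests. Spille and Stannat \cite{SS1,SS2} recently replaced this observation by a third adjoint equation, which also accommodates common noise. These proofs of Peng's condition are finite dimensional and use second derivatives in the mean-field argument.

For delay equations without mean-field terms, Peng's condition was derived in \cite{GM} by lifting the state to a Hilbert space, and in \cite{MSWZ} through Volterra equations. The paper \cite{GMW} treats both features, using the lifting, and asks for only one derivative in the mean. This requires a sharp estimate: for almost every position of the spike, the mean of the first variation is $\mathcal O(\varepsilon)$ \cite[Proposition 3.3]{GMW}. Its proof uses a family of operator-valued mean-field backward equations indexed by their terminal time, Lebesgue's differentiation theorem and a mollification. We know of no other proof of the theorem.

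Another line of work starts from exact expressions for the increment of the cost. Mou and Yong \cite{MY} represent it through the Hamiltonian and the adjoint processes. Ma, Meng and Tang \cite{MMT} use a random cost field, for finite dimensional jump diffusions with smoother coefficients. Pairing both adjoint processes with the true difference of two trajectories is also a classical step in comparing the maximum principle with dynamic programming \cite[Chapter 5]{YZ}. Our Proposition \ref{prop_cost} adapts this idea. On its own it does not control the mean of the displacement.

To control the mean, we divide $[0,T]$ into $N$ cells of length $\varepsilon$ and let $D_k$ be the displacement caused by a spike on the $k$-th cell. Such spikes also occur in the method of successive approximations, see \cite{JX}. The standard estimate gives $\|\E[D_k(t)]\|^2\le C\varepsilon$ for each $k$. Our main observation is that the same bound holds for the sum:
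\begin{equation}\label{bessel_intro}
\sum_{k=1}^N\|\E[D_k(t)]\|^2\le C\varepsilon .
\end{equation}
The reason is that the spikes have disjoint supports, so that a combination $\sum_ka_kD_k$ with $\sum_ka_k^2=1$ is of the same size as a single $D_k$. As in Bessel's inequality, \eqref{bessel_intro} follows by optimizing the coefficients. We then add the $N$ optimality inequalities. By \eqref{bessel_intro} the total remainder tends to zero, and what is left is the maximum principle integrated over $[0,T]$.

The argument needs no variational equation, no backward equation other than the two in the statement, no equation for a tensor product and no Lebesgue points. We use the setting and notation of \cite{GMW}, but none of its results.

Section \ref{sec_prelim} contains the hypotheses and the lifting. Section \ref{sec_spike} proves \eqref{bessel_intro}. Section \ref{sec_adjoint} introduces the adjoint equations and computes the cost increment, and Section \ref{sec_smp} proves the maximum principle. Two routine facts about mild backward equations are verified in Appendix \ref{app}.

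\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}

\begin{itemize}
\item The state space is $H=\R^n\oplus L^2([-d,0];\R^n)$, with inner product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. We identify $\beta\in L(\R^w,H)$ with its columns $(\beta^1,\dots,\beta^w)\in H^w$. Sums over $j$ run from $1$ to $w$.
\item $L_2^{\mathrm{sym}}(H)$ is the Hilbert space of symmetric Hilbert--Schmidt operators on $H$. First and second derivatives of real functions on $H$ are regarded as vectors and symmetric operators.
\item For a random variable $Z$ we write $\bar Z=\E[Z]$ and $\|Z\|_{L^r}=\E[\|Z\|^r]^{1/r}$. For a Hilbert space $K$, the space $L^2_{\mathcal F}(K)$ consists of the progressively measurable elements of $L^2(\Omega\times[0,T];K)$.
\item The constant $C$ may change from line to line. It never depends on $t$, on $\omega$, or on the partition used below.
\end{itemize}
We use It\^o's formula, the Burkholder--Davis--Gundy (BDG) inequality and the stochastic Fubini theorem in Hilbert spaces, see \cite[Chapter 4]{DZ}.

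\subsection{Assumptions}

For $f\in L^2([-d,0];\R)$, define the bounded linear map
\[
\pi_f:H\to\R^{2n},\qquad \pi_f(x,\mathbf x)=\Big(x,\int_{-d}^0\mathbf x(\theta)f(\theta)\dd\theta\Big).
\]
For each $\phi\in\{b,\sigma,l,m\}$, the coefficient $\tilde\phi$ in \eqref{cost}--\eqref{sdde} has the form
\begin{equation}\label{structure}
\tilde\phi(t,X,Y,u)=\phi(t,\pi_{f_{\phi x}}X,\pi_{f_{\phi y}}Y,u)
\end{equation}
with $f_{\phi x},f_{\phi y}\in L^2([-d,0];\R)$. Here $\phi=\phi(t,\xi,\eta,u)$ is defined on $[0,T]\times\R^{2n}\times\R^{2n}\times\Uad$, and $m$ does not depend on $(t,u)$. The functions $b,\sigma,l,m$ take values in $\R^n$, $L(\R^w,\R^n)$, $\R$ and $\R$. The following are Assumptions 2.2 and 2.3 of \cite{GMW}. They are in force throughout.

\begin{assumption}\label{ass_b}
For $\phi\in\{b,\sigma\}$, the functions $\phi,\phi_\xi,\phi_\eta,\phi_{\xi\xi}$ exist and are jointly continuous. The three derivatives are bounded, and $|\phi|\le C(1+|\xi|+|\eta|)$.
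\end{assumption}

\begin{assumption}\label{ass_l}
For $\phi\in\{l,m\}$, the functions $\phi,\phi_\xi,\phi_\eta,\phi_{\xi\xi}$ exist and are jointly continuous. The derivative $\phi_{\xi\xi}$ is bounded, $|\phi_\xi|+|\phi_\eta|\le C(1+|\xi|+|\eta|+\|u\|_U)$, and $|l(t,0,0,u)|\le C(1+\|u\|_U^2)$.
\end{assumption}

\subsection{Infinite Dimensional Reformulation}

Let $G:\R^n\to H$ be given by $Gx=(x,0)$, and put $B=G\tilde b$, $\Sigma=G\tilde\sigma$, $L=\tilde l$ and $M=\tilde m$. By \eqref{structure} and the chain rule, these functions have the continuity properties and bounds of Assumptions \ref{ass_b} and \ref{ass_l}, with $(X,Y)\in H\times H$ in place of $(\xi,\eta)$.

Two paths with the same initial datum satisfy $\|X(t)-X'(t)\|^2\le(1+d)\sup_{0\le s\le t}|x(s)-x'(s)|^2$. Hence \eqref{sdde} has Lipschitz coefficients of linear growth, uniformly in the control. Picard iteration in $L^4(\Omega;C([0,T];\R^n))$ gives a unique solution, and the BDG and Gr\"onwall inequalities give
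\begin{equation}\label{moment}
\E\Big[\sup_{t\in[0,T]}\|X(t)\|^4\Big]\le C
\end{equation}
for all admissible controls.

As in \cite{GM,GMW}, let $A$ be the generator of the $C_0$-semigroup
\[
e^{tA}(x,\mathbf x)=\big(x,\ \theta\mapsto x\mathbf 1_{\{t+\theta\ge0\}}+\mathbf x(t+\theta)\mathbf 1_{\{t+\theta<0\}}\big).
\]
Thus $A(x,\mathbf x)=(0,\mathbf x')$ for $\mathbf x\in W^{1,2}([-d,0];\R^n)$ with $\mathbf x(0)=x$, see \cite[Part II, Chapter 4]{BDDM}. A mild solution of $\dd Z=(AZ+\alpha)\dd t+\beta\,\dd W$ is a process satisfying
\begin{equation}\label{mild_forward}
Z(t)=e^{tA}Z(0)+\int_0^te^{(t-s)A}\alpha(s)\dd s+\int_0^te^{(t-s)A}\beta(s)\dd W(s).
\end{equation}
In this sense,
\begin{equation}\label{lifted}
\dd X(t)=\big[AX(t)+B(t,X(t),\bar X(t),u(t))\big]\dd t+\Sigma(t,X(t),\bar X(t),u(t))\dd W(t).
\end{equation}
Indeed, the first component of the mild formula is the integral form of \eqref{sdde} at time $t$. The second, evaluated at $\theta$, is the integral form at time $t+\theta$, or the initial condition if $t+\theta<0$.

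\section{Spike Variations}\label{sec_spike}

From now on, $u(\cdot)$ is an optimal control with state $X$, and $v(\cdot)$ is a fixed admissible control. For a function $\phi$ of $(t,X,Y,u)$ and a point $v\in\Uad$, we abbreviate
\[
\phi(t)=\phi(t,X(t),\bar X(t),u(t)),\qquad \delta^v\phi(t)=\phi(t,X(t),\bar X(t),v)-\phi(t).
\]
For $N\in\mathbb N$, let $\varepsilon=T/N$ and $I_k=[(k-1)\varepsilon,k\varepsilon)$, $k=1,\dots,N$. Let $u_k$ be the control equal to $v(\cdot)$ on $I_k$ and to $u(\cdot)$ elsewhere. Denote its state by $X_k=(x_k,\mathbf x_k)$, and set $D_k=X_k-X$.

To separate the linear part of the equation for $D_k$, define for $z,y\in H$ and $v\in\Uad$
\begin{align*}
\gamma(t,z,y,v)&=B(t,X(t)+z,\bar X(t)+y,v)-B(t)-B_X(t)z,\\
\rho(t,z,y,v)&=\Sigma(t,X(t)+z,\bar X(t)+y,v)-\Sigma(t)-\Sigma_X(t)z.
\end{align*}
Let $\gamma_k(t)$ and $\rho_k(t)$ be their values at $(z,y,v)=(D_k(t),\bar D_k(t),u_k(t))$. Then \eqref{lifted} gives
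\begin{equation}\label{eq_D}
\dd D_k=[AD_k+B_XD_k+\gamma_k]\dd t+[\Sigma_XD_k+\rho_k]\dd W,\qquad D_k(0)=0.
\end{equation}

\subsection{Preliminary Estimates}

Since we expand twice in the state and once in the mean, we measure increments by
\[
\nu(z,y)=\|z\|^2+\|y\|,\qquad \nu_k(t)=\nu(D_k(t),\bar D_k(t)).
\]
Linear growth, the Lipschitz property and Taylor's formula in $z$ give, in this order,
\begin{align}
\|\delta^vB(t)\|+\|\delta^v\Sigma(t)\|&\le C(1+\|X(t)\|),\label{b0}\\
\|\gamma(t,z,y,v)-\delta^vB(t)\|+\|\rho(t,z,y,v)-\delta^v\Sigma(t)\|&\le C(\|z\|+\|y\|),\label{b1}\\
\|\gamma(t,z,y,u(t))\|+\|\rho(t,z,y,u(t))\|&\le C\nu(z,y).\label{b2}
\end{align}
On $I_k$ we use \eqref{b0}, \eqref{b1} and $a\le1+\min\{a,a^2\}$ for $a\ge0$. Outside $I_k$ we use \eqref{b1} with $v=u(t)$, and \eqref{b2}. Together these yield
\begin{equation}\label{forcing}
\|\gamma_k\|+\|\rho_k\|\le C\Big(\mathbf 1_{I_k}(1+\|X\|)+\min\{\|D_k\|,\|D_k\|^2\}+\|\bar D_k\|\Big).
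\end{equation}

\begin{lemma}\label{lem_linear}
Let $r\in\{2,4\}$. For all $a\in\R^N$ and $t\in[0,T]$,
\begin{equation}\label{linear}
\Big\|\sum_ka_kD_k(t)\Big\|_{L^r}^2\le C\int_0^t\Big(\Big\|\sum_ka_k\gamma_k(s)\Big\|_{L^r}^2+\Big\|\sum_ka_k\rho_k(s)\Big\|_{L^r}^2\Big)\dd s,
\end{equation}
with $C$ independent of $a$. Moreover, for all $k$ and $t$,
\begin{equation}\label{L4}
\|D_k(t)\|_{L^4}^2\le C\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
If $Z$ satisfies \eqref{mild_forward} with $Z(0)=0$, the BDG and Minkowski inequalities give, for fixed $t$,
\[
\|Z(t)\|_{L^r}^2\le C\int_0^t\big(\|\alpha(s)\|_{L^r}^2+\|\beta(s)\|_{L^r}^2\big)\dd s .
\]
By \eqref{eq_D}, this applies to $Z=\sum_ka_kD_k$ with $\alpha=B_XZ+\sum_ka_k\gamma_k$ and $\beta=\Sigma_XZ+\sum_ka_k\rho_k$. As $B_X$ and $\Sigma_X$ are bounded, Gr\"onwall's lemma proves \eqref{linear}. Taking for $a$ the $k$-th basis vector and using \eqref{forcing}, we get $\|D_k(t)\|_{L^4}^2\le C\varepsilon+C\int_0^t\|D_k(s)\|_{L^4}^2\dd s$, which implies \eqref{L4}.
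\end{proof}

\subsection{A Bessel Inequality for the Means}

The next estimate is the key step of the proof.

\begin{proposition}\label{prop_bessel}
For all $t\in[0,T]$,
\begin{equation}\label{bessel}
\sum_{k=1}^N\|\bar D_k(t)\|^2\le C\varepsilon,\qquad\text{and consequently}\qquad\sum_{k=1}^N\E[\nu_k(t)^2]\le C\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Put $S(t)=\sum_k\|\bar D_k(t)\|^2$, and let $a\in\R^N$ be a unit vector. By \eqref{forcing}, \eqref{L4} and the Cauchy--Schwarz inequality,
\begin{align*}
\Big\|\sum_ka_k\gamma_k(s)\Big\|_{L^2}+\Big\|\sum_ka_k\rho_k(s)\Big\|_{L^2}
&\le C\sum_k|a_k|\big(\mathbf 1_{I_k}(s)+\varepsilon+\|\bar D_k(s)\|\big)\\
&\le C\Big(\sum_k|a_k|\mathbf 1_{I_k}(s)+\sqrt N\varepsilon+\sqrt{S(s)}\Big).
\end{align*}
The cells are disjoint, so $\int_0^T(\sum_k|a_k|\mathbf 1_{I_k})^2\dd s=\varepsilon$. Also $N\varepsilon^2=T\varepsilon$. Hence \eqref{linear} gives
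\begin{equation}\label{combination}
\Big\|\sum_ka_k\bar D_k(t)\Big\|^2\le\Big\|\sum_ka_kD_k(t)\Big\|_{L^2}^2\le C\varepsilon+C\int_0^tS(s)\dd s=:g(t),
\end{equation}
where $g$ is nondecreasing and does not depend on $a$.

Let $\mu_k(t)=\E[x_k(t)-x(t)]\in\R^n$ be the first component of $\bar D_k(t)$. For each coordinate $i$, \eqref{combination} shows that $(\sum_ka_k\mu_k^i(t))^2\le g(t)$. Maximizing over $a$ and then summing over $i$, we obtain $\sum_k|\mu_k(t)|^2\le ng(t)$. The second component of $\bar D_k(t)$ is the segment of $\mu_k$, and $\mu_k$ vanishes at negative times. Therefore
\[
S(t)=\sum_k|\mu_k(t)|^2+\int_{(t-d)^+}^t\sum_k|\mu_k(s)|^2\dd s\le n(1+d)\,g(t).
\]
Gr\"onwall's lemma gives $S(t)\le C\varepsilon$. Finally, \eqref{L4} gives $\sum_k\E[\nu_k(t)^2]\le CN\varepsilon^2+2S(t)\le C\varepsilon$.
\end{proof}

\begin{remark}
Estimate \eqref{bessel} says that $\|\bar D_k(t)\|$ is of order $\varepsilon$ in quadratic mean over $k$. Unlike \cite[Proposition 3.3]{GMW}, it does not give this order for a spike at a fixed position. The averaged statement suffices because we will sum over $k$.
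\end{remark}

\section{Adjoint Equations}\label{sec_adjoint}

\subsection{First and Second Order Adjoint Equations}

The Hamiltonian is
\[
\cH(t,X,Y,u,p,q)=\la B(t,X,Y,u),p\ra+\sum_j\la\Sigma^j(t,X,Y,u),q^j\ra-L(t,X,Y,u).
\]
When its last two arguments are omitted, they are $p(t),q(t)$. We write $M(T)=M(X(T),\bar X(T))$, and likewise for the derivatives of $M$. The adjoint equations of \cite{GMW} are
\begin{align}
-\dd p&=[A^*p+f]\dd t-q\,\dd W,& p(T)&=-M_X(T)-\E[M_Y(T)],\label{adj1}\\
-\dd P&=[A^*P+PA+F]\dd t-Q\,\dd W,& P(T)&=-M_{XX}(T),\label{adj2}
\end{align}
where, with all coefficients evaluated along the optimal pair,
\begin{align*}
f&=\cH_X+\E[\cH_Y],\\
F&=PB_X+B_X^*P+\sum_j\big((\Sigma_X^j)^*P\Sigma_X^j+(\Sigma_X^j)^*Q^j+Q^j\Sigma_X^j\big)+\cH_{XX}.
\end{align*}
Both are understood in the mild sense
\begin{equation}\label{mild_backward}
\Phi(t)=\cS(T-t)\Phi(T)+\int_t^T\cS(s-t)\varphi(s)\dd s-\sum_j\int_t^T\cS(s-t)\Psi^j(s)\dd W^j(s),
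\end{equation}
where $\cS$ is a $C_0$-semigroup on a Hilbert space $K$. For \eqref{adj1}, we take $K=H$, $\cS(t)=e^{tA^*}$ and $(\Phi,\Psi,\varphi)=(p,q,f)$. For \eqref{adj2}, we take $K=L_2^{\mathrm{sym}}(H)$, $\cS(t)P=e^{tA^*}Pe^{tA}$ and $(\Phi,\Psi,\varphi)=(P,Q,F)$.

The following two lemmas are proved in Appendix \ref{app}. The second is It\^o's product rule for mild solutions.

\begin{lemma}\label{lem_wellposed}
Each of \eqref{adj1} and \eqref{adj2} has a unique mild solution in $L^2_{\mathcal F}(K)\times L^2_{\mathcal F}(K^w)$. Its first component belongs to $L^2(\Omega;C([0,T];K))$.
\end{lemma}

\begin{lemma}\label{lem_ito}
Let $Z,\alpha,\beta$ be progressively measurable and satisfy \eqref{mild_forward} with $Z(0)=0$. Suppose that $1+\|Z(t)\|+\|\alpha(t)\|+\|\beta(t)\|\le\Gamma$ for all $t$, where $\Gamma\in L^4(\Omega)$. Then
\begin{equation}\label{ito}
\begin{split}
&\E\Big[\la p(T),Z(T)\ra+\tfrac12\la P(T)Z(T),Z(T)\ra\Big]\\
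&\qquad=\E\int_0^T\Big(\la p,\alpha\ra+\sum_j\la q^j,\beta^j\ra-\la f,Z\ra\Big)\dd t\\
&\qquad\quad+\E\int_0^T\Big(\la PZ,\alpha\ra+\sum_j\la Q^jZ+\tfrac12P\beta^j,\beta^j\ra-\tfrac12\la FZ,Z\ra\Big)\dd t .
\end{split}
\end{equation}
\end{lemma}

\subsection{Increment of the Cost Functional}

For $z,y\in H$ and $v\in\Uad$, define the Taylor remainders
\begin{align*}
R_{\cH}(t,z,y,v)&=\cH(t,X(t)+z,\bar X(t)+y,v)-\cH(t)\\
&\qquad-\la\cH_X(t),z\ra-\la\cH_Y(t),y\ra-\tfrac12\la\cH_{XX}(t)z,z\ra,\\
R_M(z,y)&=M(X(T)+z,\bar X(T)+y)-M(T)\\
&\qquad-\la M_X(T),z\ra-\la M_Y(T),y\ra-\tfrac12\la M_{XX}(T)z,z\ra .
\end{align*}
With $R_{\cH}$, $\gamma$ and $\rho$ evaluated at $(t,z,y,v)$, put
\begin{equation}\label{Theta}
\Theta(t,z,y,v)=R_{\cH}+\la P(t)z,\gamma\ra+\sum_j\big\la(P(t)\Sigma_X^j(t)+Q^j(t))z+\tfrac12P(t)\rho^j,\rho^j\big\ra .
\end{equation}
At $z=y=0$, this is the quantity that the maximum principle asserts to be nonpositive:
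\begin{equation}\label{Theta0}
\Theta(t,0,0,v)=\delta^v\cH(t)+\tfrac12\operatorname{Tr}\big(\delta^v\Sigma^*(t)P(t)\delta^v\Sigma(t)\big).
\end{equation}

\begin{proposition}\label{prop_cost}
For every $k$,
\begin{equation}\label{increment}
J(u_k(\cdot))-J(u(\cdot))=\E\big[R_M(D_k(T),\bar D_k(T))\big]-\E\int_0^T\Theta(t,D_k(t),\bar D_k(t),u_k(t))\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem_ito} to $Z=D_k$, $\alpha=B_XZ+\gamma_k$ and $\beta=\Sigma_XZ+\rho_k$. These $\alpha$ and $\beta$ are the increments of $B$ and $\Sigma$ between the optimal and the perturbed pair, so \eqref{moment} provides $\Gamma$. Let $\Delta L$, $\Delta M$ and $\Delta\cH$ be the corresponding increments of $L$, $M$ and $\cH$, with $(p,q)$ held fixed.

Since $\E\la\E[M_Y(T)],Z(T)\ra=\E\la M_Y(T),\bar Z(T)\ra$, the left-hand side of \eqref{ito} equals $\E[R_M-\Delta M]$.

In the first integral, $\la p,\alpha\ra+\sum_j\la q^j,\beta^j\ra=\Delta\cH+\Delta L$ and $\E\la f,Z\ra=\E[\la\cH_X,Z\ra+\la\cH_Y,\bar Z\ra]$. This integral therefore equals
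\[
\E\int_0^T\Big(\Delta L+R_{\cH}+\tfrac12\la\cH_{XX}Z,Z\ra\Big)\dd t .
\]
In the second integral, the symmetry of $P$ and $Q^j$ gives
\[
\tfrac12\la FZ,Z\ra=\la PZ,B_XZ\ra+\sum_j\la Q^jZ+\tfrac12P\Sigma_X^jZ,\Sigma_X^jZ\ra+\tfrac12\la\cH_{XX}Z,Z\ra .
\]
After substituting $\alpha$ and $\beta$, its integrand becomes $\Theta-R_{\cH}-\frac12\la\cH_{XX}Z,Z\ra$. Thus \eqref{ito} reads $\E[R_M-\Delta M]=\E\int_0^T(\Delta L+\Theta)\dd t$, which is \eqref{increment}.
\end{proof}

\subsection{Estimates for the Remainders}

We first bound $\Theta$ and $R_M$ for fixed $(t,\omega)$. The bounds involve the process
\[
\kappa(t)=1+\|X(t)\|+\|u(t)\|_U+\|v(t)\|_U+\|p(t)\|+\|q(t)\|+\|P(t)\|+\|Q(t)\|,
\]
which belongs to $L^2(\Omega\times[0,T])$.

\begin{lemma}\label{lem_taylor}
Let $z,y\in H$ with $\|y\|\le1$, and put $h=\|z\|+\|y\|$.
\begin{enumerate}[label=(\roman*)]
\item $|\Theta(t,z,y,v(t))-\Theta(t,0,0,v(t))|\le C\kappa(t)(1+\|X(t)\|+h)\,h$.
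\item $|\Theta(t,z,y,u(t))|\le C\kappa(t)\nu(z,y)$ and $|R_M(z,y)|\le C(1+\|X(T)\|)\nu(z,y)$.
\item For fixed $(t,\omega)$, both $\Theta(t,z,y,u(t))$ and $R_M(z,y)$ are $o(\nu(z,y))$ as $(z,y)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within distance $h$ of $(X(t),\bar X(t))$, and with control $u(t)$ or $v(t)$, we have
\begin{equation}\label{H_bounds}
\|\cH_X\|+\|\cH_Y\|\le C(\kappa+h),\qquad\|\cH_{XX}\|\le C\kappa .
\end{equation}
Hence $|R_{\cH}(t,z,y,v(t))-R_{\cH}(t,0,0,v(t))|\le C\kappa(1+h)h$. By \eqref{b0} and \eqref{b1}, we have $\|\gamma\|+\|\rho\|\le C(1+\|X\|+h)$ and $\|\rho-\delta^{v(t)}\Sigma\|\le Ch$. Inserting these bounds into \eqref{Theta} proves (i).

Now let the control be $u(t)$. Suppressing $t$ and $u(t)$, Taylor's formula gives
\begin{align*}
R_{\cH}&=\int_0^1\big\la\cH_Y(X+z,\bar X+\theta y)-\cH_Y(X,\bar X),y\big\ra\dd\theta\\
&\quad+\int_0^1(1-\theta)\big\la[\cH_{XX}(X+\theta z,\bar X)-\cH_{XX}(X,\bar X)]z,z\big\ra\dd\theta .
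\end{align*}
This is $o(\nu)$ by the continuity of $\cH_Y$ and $\cH_{XX}$. It is bounded by $C\kappa\nu$, by \eqref{H_bounds} and because $h^2\le2\nu$ when $\|y\|\le1$. The same argument applies to $R_M$, with $1+\|X(T)\|$ in place of $\kappa$. Finally, \eqref{b1} and \eqref{b2} give
\[
|\Theta-R_{\cH}|\le C\kappa(\|z\|+\|\rho\|)(\|\gamma\|+\|\rho\|)\le C\kappa\,h\min\{h,\nu\},
\]
which is also $o(\nu)$ and at most $C\kappa\nu$.
\end{proof}

Proposition \ref{prop_bessel} now shows that the remainders are negligible even after summation over $k$.

\begin{proposition}\label{prop_remainder}
As $N\to\infty$,
\[
\E\int_0^T\sum_{k=1}^N|\Theta(t,D_k(t),\bar D_k(t),u(t))|\dd t\to0,\qquad \E\sum_{k=1}^N|R_M(D_k(T),\bar D_k(T))|\to0 .
\]
\end{proposition}

\begin{proof}
By \eqref{L4}, we may assume that $\|\bar D_k(t)\|\le1$ for all $k$ and $t$. For $c\in(0,1)$, let
\[
\chi_c(t)=\sup_{0<\nu(z,y)<c}\frac{|\Theta(t,z,y,u(t))|}{\nu(z,y)},\qquad E_{N,c}=\Big\{(t,\omega):\max_k\nu_k(t)\ge c\Big\}.
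\]
The supremum may be taken over a countable dense set, so $\chi_c$ is measurable. By Lemma \ref{lem_taylor}(ii),
\[
\sum_k|\Theta(t,D_k,\bar D_k,u(t))|\le\big(\chi_c+C\kappa\mathbf 1_{E_{N,c}}\big)\sum_k\nu_k .
\]
Estimate \eqref{bessel} has the two consequences
\[
\E\Big[\Big(\sum_k\nu_k(t)\Big)^2\Big]\le N\sum_k\E[\nu_k(t)^2]\le C,\qquad \mathbb P\Big(\max_k\nu_k(t)\ge c\Big)\le\frac{C\varepsilon}{c^2}.
\]
The first one and the Cauchy--Schwarz inequality give
\[
\E\int_0^T\sum_k|\Theta(t,D_k,\bar D_k,u(t))|\dd t\le C\|\chi_c\|_{L^2(\Omega\times[0,T])}+C\|\kappa\mathbf 1_{E_{N,c}}\|_{L^2(\Omega\times[0,T])}.
\]
The second one shows that the measure of $E_{N,c}$ tends to zero as $N\to\infty$, and hence so does the last term. By Lemma \ref{lem_taylor}(ii), (iii) and dominated convergence, $\chi_c\to0$ in $L^2(\Omega\times[0,T])$ as $c\to0$. This proves the first limit. The same argument on $\Omega$, at $t=T$ and with $R_M$ and $1+\|X(T)\|$ in place of $\Theta$ and $\kappa$, proves the second.
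\end{proof}

\section{Stochastic Maximum Principle}\label{sec_smp}

We can now prove \cite[Theorem 5.1]{GMW}.

\begin{theorem}
Suppose that Assumptions \ref{ass_b} and \ref{ass_l} hold. Let $u(\cdot)$ be optimal with state $X$, and let $(p,q)$ and $(P,Q)$ solve \eqref{adj1} and \eqref{adj2}. Then, outside a single $\dd t\otimes\mathbb P$-null set, every $v\in\Uad$ satisfies
\begin{multline*}
\cH(t,X(t),\E[X(t)],u(t),p(t),q(t))-\cH(t,X(t),\E[X(t)],v,p(t),q(t))\\
-\tfrac12\operatorname{Tr}\big(\delta^v\Sigma^*(t)P(t)\delta^v\Sigma(t)\big)\ge0 .
\end{multline*}
\end{theorem}

\begin{proof}
Sum \eqref{increment} over $k$. Since $u_k=u$ outside $I_k$, optimality and Proposition \ref{prop_remainder} give
\[
0\le\sum_{k=1}^N\big(J(u_k(\cdot))-J(u(\cdot))\big)=-\sum_{k=1}^N\E\int_{I_k}\Theta(t,D_k(t),\bar D_k(t),v(t))\dd t+o(1)
\]
as $N\to\infty$. By Lemma \ref{lem_taylor}(i), H\"older's inequality with exponents $2,4,4$, and \eqref{moment} and \eqref{L4}, replacing $(D_k,\bar D_k)$ by $(0,0)$ changes the last sum by at most
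\[
C\sqrt\varepsilon\sum_k\int_{I_k}\|\kappa(t)\|_{L^2}\,\dd t\le C\sqrt\varepsilon .
\]
Letting $N\to\infty$, we conclude that
\begin{equation}\label{integrated}
\E\int_0^T\Theta(t,0,0,v(t))\dd t\le0\qquad\text{for every admissible }v(\cdot).
\end{equation}

Fix a point $v\in\Uad$. The set $E=\{(t,\omega):\Theta(t,0,0,v)>0\}$ is progressively measurable, so the control equal to $v$ on $E$ and to $u(\cdot)$ elsewhere is admissible. Since $\Theta(t,0,0,u(t))=0$, applying \eqref{integrated} to this control shows that $E$ is a null set.

Discard these null sets for all $v$ in a countable dense subset of $\Uad$. As $\Theta(t,0,0,\cdot)$ is continuous, $\Theta(t,0,0,v)\le0$ holds on the complement for all $v\in\Uad$. By \eqref{Theta0}, this is the assertion.
\end{proof}

\appendix

\section{Mild Backward Equations}\label{app}

We use the following standard result for equations with a given driver, see \cite[Lemma 2.1]{HP} and \cite[Theorem 4.4]{GT}. Let $\cS$ be a $C_0$-semigroup on a separable Hilbert space $K$. For each $\mathcal F_T$-measurable $\Phi(T)\in L^2(\Omega;K)$ and each $\varphi\in L^2_{\mathcal F}(K)$, exactly one pair $(\Phi,\Psi)\in L^2_{\mathcal F}(K)\times L^2_{\mathcal F}(K^w)$ satisfies \eqref{mild_backward}, and $\Phi\in L^2(\Omega;C([0,T];K))$. If $\Phi(T)=0$, then
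\begin{equation}\label{hp}
\E\int_t^T\big(\|\Phi\|^2+\|\Psi\|^2\big)\dd s\le C(T-t)\,\E\int_t^T\|\varphi\|^2\dd s .
\end{equation}
The same holds, with the same constant, for any earlier terminal time.

\begin{proof}[Proof of Lemma \ref{lem_wellposed}]
In both equations, the driver at time $t$ is an affine function of $(\Phi(t),\Psi(t))$. It is Lipschitz for the $L^2(\Omega)$ norm, uniformly in $t$, since $B_X,B_Y,\Sigma_X,\Sigma_Y$ are bounded and expectation is a contraction.

The terminal value and the inhomogeneous term of \eqref{adj1} are square-integrable by Assumption \ref{ass_l} and \eqref{moment}. Once \eqref{adj1} is solved, the same is true for \eqref{adj2}. Indeed, by \eqref{structure} the symmetric operators $M_{XX}(T)$ and $\cH_{XX}(t)$ have rank at most $6n$, so their Hilbert--Schmidt norms are at most $C$ and $C(1+\|p(t)\|+\|q(t)\|)$.

By \eqref{hp}, freezing the unknowns in the driver defines a contraction on every sufficiently short time interval. The admissible length does not depend on the terminal value, so finitely many steps cover $[0,T]$.
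\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_ito}]
For large $\lambda$, let $R=\lambda(\lambda-A)^{-1}$ and $A_\lambda=AR$. These bounded operators commute with each other and with $e^{tA}$, and $\frac{\dd}{\dd t}Re^{tA}=A_\lambda e^{tA}$ strongly. The same holds for the adjoints. For $\cS(t)\Lambda=e^{tA^*}\Lambda e^{tA}$, it follows that
\[
R^*(\cS(t)\Lambda)R-R^*\Lambda R=\int_0^t\big(A_\lambda^*(\cS(s)\Lambda)R+R^*(\cS(s)\Lambda)A_\lambda\big)\dd s
\]
in $L_2^{\mathrm{sym}}(H)$, first for $\Lambda$ of rank one and then for all $\Lambda$ by linearity and density. We insert these identities into \eqref{mild_forward} and \eqref{mild_backward} and apply the stochastic Fubini theorem. This shows that $RZ$, $R^*p$ and $R^*PR$ are It\^o processes, with
\begin{align*}
\dd(RZ)&=(A_\lambda Z+R\alpha)\dd t+R\beta\,\dd W,\\
-\dd(R^*p)&=(A_\lambda^*p+R^*f)\dd t-R^*q\,\dd W,\\
-\dd(R^*PR)&=(A_\lambda^*PR+R^*PA_\lambda+R^*FR)\dd t-\sum_jR^*Q^jR\,\dd W^j .
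\end{align*}

Apply It\^o's formula to $\la R^*p,RZ\ra+\frac12\la(R^*PR)RZ,RZ\ra$. The terms containing $A_\lambda$ cancel, because $A_\lambda R=RA_\lambda$ and $P$ is symmetric. All other integrands are bounded by $C\Gamma^2\psi(t)$, uniformly in $\lambda$, where
\[
\psi=\|p\|+\|q\|+\|f\|+\|P\|+\|Q\|+\|F\|\in L^2(\Omega\times[0,T]).
\]
Since $\E[\Gamma^2(\int_0^T\psi^2\dd t)^{1/2}]<\infty$, the stochastic integrals have mean zero by the BDG inequality. We obtain \eqref{ito} with $R^2Z,R^2\alpha,R^2\beta$ in place of $Z,\alpha,\beta$. As $\lambda\to\infty$, the operators $R^2$ remain bounded and converge strongly to the identity, and dominated convergence gives \eqref{ito}.
\end{proof}

\end{document}
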